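# Maximal Andreev enhancement of parametric pumping at arbitrary pumping strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly how much a superconducting lead can raise the largest current available from an adiabatic pump at zero temperature, for any number of channels and any pumping strength. The strength $x$ is the number of energy quanta absorbed in the normal state per cycle, channel and spin. With time-reversal symmetry the enhancement is $4/(1+x)^2$ for $x\le 1/3$, then $3\sqrt3/(4\sqrt x)$ up to $x=1$, and $3\sqrt3/4$ beyond. For a given conductor in the weak pumping regime it is $4T/(2-T)^{5/2}$, where $T$ is the largest transmission eigenvalue. The known relation $I_p^{NS}=4I_p^N$ is the end point of both laws. Without time-reversal symmetry the enhancement is unbounded.

&nbsp;

A phase coherent conductor whose scattering matrix is carried slowly around a loop transfers charge between unbiased reservoirs [1]. If one reservoir is a superconductor, Andreev reflection changes the amount transferred. For the conductance, the effect of such a normal-superconductor (NS) contact is completely known. In zero magnetic field $G_{NS}\le 2G_N$ for every conductor, with equality for a ballistic contact [2]. For pumping, the comparison has been made one device at a time. Wang, Wei, Wang and Guo [3] found $I_p^{NS}=4I_p^N$ for a weakly driven single-channel point contact and for a resonant double barrier. They also saw numerically that the ratio drops below two at larger amplitude. Blaauboer [4] gave the multichannel scattering formula and obtained $4.23$ for a slightly asymmetric dot. Other work has treated quantized cycles [4,5], interferometers [6], and a single level at finite temperature, where the ratio can be much larger than four [7]. Avron *et al.* [8] bounded the current of a normal pump by the heat it generates, and B. Wang and J. Wang [9] did the same for a hybrid pump. To our knowledge, the largest gain that the superconductor can provide at a given drive has not been determined. We solve this problem here for arbitrary scatterers and cycles. We first show that the ratio of the two currents for one and the same cycle can take any value, because $I_p^N$ can vanish by cancellation. We therefore compare the largest currents that can be pumped at equal driving strength. Their ratio is given by Eq. (17) for weak pumping through any given conductor, and by Eq. (26) at arbitrary strength. We also construct a potential that realizes the optimum.

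Our pump is a region of noninteracting, spin degenerate electrons between two leads with $n$ channels each [10]. Lead 1 is normal, and lead 2 is either normal or superconducting. Any barrier at the NS interface is counted as part of the region. Its scattering matrix at the Fermi energy is a unitary matrix $S(t)$ with $n\times n$ blocks $S_{11},S_{12},S_{21},S_{22}$. It is periodic and continuously differentiable in time. We put $\hbar=2m=q=1$, write $\langle\cdots\rangle$ for the average over a period, and use the norm $\|X\|^2={\rm Tr}\,X^\dagger X$. At zero temperature the adiabatic currents, including spin, are [1,3,4]

$$
I_p^N=\frac1\pi\big\langle{\rm Im\,Tr}\,(S_{11}^\dagger\dot S_{11}+S_{12}^\dagger\dot S_{12})\big\rangle,\qquad
I_p^{NS}=\frac1\pi\big\langle{\rm Im\,Tr}\,(S_{ee}^\dagger\dot S_{ee}-S_{he}^\dagger\dot S_{he})\big\rangle .
\tag{1}
$$

The normal and Andreev reflection matrices are [2]

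$$
S_{ee}=S_{11}-S_{12}S_{22}^*MS_{21},\qquad S_{he}=-iS_{12}^*MS_{21},\qquad M=(1+S_{22}S_{22}^*)^{-1}.
\tag{2}
$$

A pump accumulates no charge over a cycle. By the Friedel sum rule, this means that $\det S$ does not wind, or $\langle{\rm Im\,Tr}\,S^\dagger\dot S\rangle=0$. We impose this condition throughout. It is automatic if $S$ is continuous on a simply connected set of gate voltages containing the cycle. With $\Lambda={\rm diag}(1_n,-1_n)$ it gives

$$
I_p^N=\frac1{2\pi}\big\langle{\rm Im\,Tr}\,S^\dagger\Lambda\dot S\big\rangle .
\tag{3}
$$

To compare different cycles we need a measure of the drive that refers to no particular gates. We use the power $W$ that the cycle dissipates when both leads are normal [8,11]. We require the period to be at most $2\pi/\omega$, and define the pumping strength $x$ by

$$
W=\frac1{2\pi}\big\langle\|\dot S\|^2\big\rangle=\frac{n\omega^2}{\pi}\,x .
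\tag{4}
$$

Thus $x$ counts the quanta $\omega$ absorbed per channel and spin in the time $2\pi/\omega$. It depends only on the motion of the scatterer, so the same value is assigned to a cycle in the normal and the hybrid device. The limit on the period enters through Wirtinger's inequality,

$$
\big|\langle{\rm Tr}\,X^\dagger\dot Y\rangle\big|\le\omega^{-1}\langle\|\dot X\|^2\rangle^{1/2}\langle\|\dot Y\|^2\rangle^{1/2}.
\tag{5}
$$

This follows by expanding the periodic matrices $X$ and $Y$ in Fourier series, since every nonzero frequency has modulus at least $\omega$ [12].

Until the last example we assume time-reversal symmetry, $S=S^{\mathsf T}$. The polar decomposition [2] then reads

$$
S=US_0U^{\mathsf T},\qquad U=\begin{pmatrix}u&0\\0&v\end{pmatrix},\qquad S_0=\begin{pmatrix}\rho&\tau\\ \tau&-\rho\end{pmatrix}.
\tag{6}
$$

Here $u$ and $v$ are unitary. The matrices $\tau$ and $\rho$ are diagonal, with entries $\tau_i=\sqrt{T_i}$ and $\rho_i=\sqrt{R_i}$, where $T_i=1-R_i$ are the transmission eigenvalues. Inserting Eq. (6) in Eq. (2) gives the familiar forms

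$$
S_{ee}=u\,\frac{2\rho}{1+\rho^2}\,u^{\mathsf T},\qquad S_{he}=-i\,u^*\frac{\tau^2}{1+\rho^2}\,u^{\mathsf T}.
$$

The matrix $iS_{he}$ is Hermitian at all times, so ${\rm Tr}\,S_{he}^\dagger\dot S_{he}$ is real and does not contribute to Eq. (1). This was noticed for one channel in Ref. [3]. Hence, for every $n$ and every amplitude,

$$
I_p^{NS}=\frac{\langle J\rangle}{\pi},\qquad J={\rm Im\,Tr}\,z^\dagger\dot z,\qquad z\equiv S_{ee}=2r(1+r^\dagger r)^{-1},\qquad r\equiv S_{11}.
\tag{7}
$$

We next find how $z$ responds to a change of $S$. Constant matrices $u$ and $v$ drop out of all the traces above, so at any chosen point we may take $S=S_0$. No derivatives of $u$ or $v$ are needed. Write a first order variation as $\delta S=A+iB$, with $A$ and $B$ real and symmetric. Unitarity requires $\delta S=-S_0\,\delta S^*S_0$. Now pair channel $i$ of lead 1 with channel $i$ of lead 2. Then $S_0$ is a direct sum of the $2\times2$ matrices $s_i=\rho_i\sigma_z+\tau_i\sigma_x$, and the $2\times2$ blocks of $A$ and $B$ satisfy

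$$
s_iA_{ij}s_j=-A_{ij},\qquad s_iB_{ij}s_j=B_{ij}.
\tag{8}
$$

We have $\delta r_{ij}=a_{ij}+ib_{ij}$, where $a_{ij}={\rm Tr}\,PA_{ij}$, $b_{ij}={\rm Tr}\,PB_{ij}$ and $P={\rm diag}(1,0)$. The map $X\mapsto s_iXs_j$ is an orthogonal involution, so its odd and even matrices are mutually orthogonal. The odd and even parts of $P$ are $(P\mp s_iPs_j)/2$, with squared norms $(1\mp\rho_i\rho_j)/2$. The Schwarz inequality therefore gives

$$
a_{ij}^2\le\tfrac12(1-\rho_i\rho_j)\|A_{ij}\|^2,\qquad b_{ij}^2\le\tfrac12(1+\rho_i\rho_j)\|B_{ij}\|^2 .
\tag{9}
$$

For the diagonal blocks, let $s_i'=\tau_i\sigma_z-\rho_i\sigma_x$. The general solution of Eq. (8) is

$$
A_{ii}=\alpha_is_i',\qquad B_{ii}=\beta_i+\gamma_is_i,\qquad a_{ii}=\tau_i\alpha_i,\qquad b_{ii}=\beta_i+\rho_i\gamma_i,
\tag{10}
$$

with arbitrary real $\alpha_i,\beta_i,\gamma_i$. Differentiating $z$ in Eq. (7) gives $\delta z=2(1+rr^\dagger)^{-1}(\delta r-r\,\delta r^\dagger r)(1+r^\dagger r)^{-1}$, that is,

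$$
\delta z_{ij}=2\,\frac{(1-\rho_i\rho_j)a_{ij}+i(1+\rho_i\rho_j)b_{ij}}{(1+R_i)(1+R_j)} .
\tag{11}
$$

Since $1\le(1+\rho_i\rho_j)^2\le(1+R_i)(1+R_j)$, Eqs. (9) and (11) imply

$$
({\rm Re}\,\delta z_{ij})^2\le2\|A_{ij}\|^2,\qquad({\rm Im}\,\delta z_{ij})^2\le2\|B_{ij}\|^2 .
\tag{12}
$$

We begin with the weak pumping regime, in which $\delta S(t)$ is a small periodic deviation from a fixed conductor $S_0$. The constant parts of $S$ and $z$ contribute only total derivatives to Eqs. (3) and (7). To second order in the amplitude, after an integration by parts,

$$
I_p^{NS}=\frac2\pi\sum_{ij}w_{ij}\langle a_{ij}\dot b_{ij}\rangle,\qquad w_{ij}=\frac{4(1-R_iR_j)}{(1+R_i)^2(1+R_j)^2},
\tag{13}
$$

$$
I_p^N=\frac1\pi\sum_{ij}\langle{\rm Tr}\,A_{ij}^{\mathsf T}\sigma_z\dot B_{ij}\rangle=\frac1\pi\sum_{ij}\tau_i\langle{\rm Tr}\,A_{ij}^{\mathsf T}s_i'\dot B_{ij}\rangle .
\tag{14}
$$

The last step uses $\sigma_z=\rho_is_i+\tau_is_i'$, and the fact that $s_i\dot B_{ij}$ is even and hence orthogonal to $A_{ij}$.

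Two special cases recover the known ratios. (a) Let all $T_i=1$. The transmission blocks cancel in Eq. (3) because $S_{21}=S_{12}^{\mathsf T}$, and unitarity gives $\delta S_{22}=-\delta r^*$. Thus $I_p^N=\langle{\rm Im\,Tr}\,\delta r^\dagger\delta\dot r\rangle/\pi$, while $\delta z=2\delta r$. The relation $I_p^{NS}=4I_p^N$ of Ref. [3] therefore holds for every reflectionless conductor, with any number of channels and any gates. (b) Let $n=1$ with arbitrary $T$. Eqs. (10), (13) and (14) give

$$
\frac{I_p^{NS}}{I_p^N}=\frac{4T}{(2-T)^3}\left[1+\rho\,\frac{\langle\alpha\dot\gamma\rangle}{\langle\alpha\dot\beta\rangle}\right].
\tag{15}
$$

For a single level at resonance $B$ has rank one, so $\gamma=\pm\beta$. The ratio becomes $4(1-\rho^2)(1\pm\rho)/(1+\rho^2)^3$, whose maximum is the value $4.23$ of Ref. [4]. In general, however, $\beta$ and $\gamma$ are independent, and Eq. (15) takes every real value when $0<T<1$. A large value then only shows that the cycle is poorly suited to the normal device.

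We now maximize each current over all small cycles with given $\omega$ and $W$. Let $T=T_1>0$ be the largest transmission eigenvalue. By Eqs. (5) and (9),

$$
|\langle a_{ij}\dot b_{ij}\rangle|\le\frac{\sqrt{1-R_iR_j}}{4\omega}\big\langle\|\dot A_{ij}\|^2+\|\dot B_{ij}\|^2\big\rangle .
$$

The factor $w_{ij}\sqrt{1-R_iR_j}$ decreases with both $R_i$ and $R_j$, so it is largest for $i=j=1$. In Eq. (14) we apply Eq. (5) directly, noting that $s_i'$ is an orthogonal matrix. Summing over the blocks, we find

$$
|I_p^{NS}|\le\frac{4T^{3/2}}{(2-T)^{5/2}}\,\frac W\omega,\qquad|I_p^N|\le\sqrt T\,\frac W\omega .
\tag{16}
$$

Both bounds are reached by driving only the block $i=j=1$, with $A_{11}=\epsilon s_1'\cos\omega t$. For the first we take $B_{11}=\epsilon(1+\rho_1s_1)(1+R_1)^{-1/2}\sin\omega t$, and for the second $B_{11}=\epsilon\sin\omega t$. So for any conductor in the weak pumping regime,

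$$
\boxed{\ \frac{\max I_p^{NS}}{\max I_p^N}=\frac{4T}{(2-T)^{5/2}}\ }
\tag{17}
$$

The corresponding factor for the conductance of one channel is $2T/(2-T)^2$ [2]. The enhancement (17) never exceeds four, and it equals four precisely when at least one channel is fully open.

We turn to arbitrary pumping strength, where the maximum is taken over all loops $S(t)$ with given $n$, $\omega$ and $x>0$. For the normal pump, Eqs. (3) and (5) give $|I_p^N|\le n\omega x/\pi$. The Schwarz inequality with $\|S\|^2=2n$ gives $|I_p^N|\le n\omega\sqrt x/\pi$, which is the bound of Ref. [8]. Together,

$$
|I_p^N|\le\frac{n\omega}\pi\min(x,\sqrt x).
\tag{18}
$$

For the hybrid pump, Eqs. (5), (7) and (12) give $|I_p^{NS}|\le4n\omega x/\pi$ at every amplitude, but this is sharp only as $x\to0$. To find the true maximum we establish an inequality that holds at each instant of the cycle. Set $\omega=1$, choose $0<y\le1/3$, and define

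$$
g(y)=\frac{4y}{(1+y)^2},\qquad\lambda=g'(y)=\frac{4(1-y)}{(1+y)^3},\qquad\nu=\frac{1-3y}{1+y}\ge0 .
$$

We claim that

$$
(1-\nu)J+\nu\|\dot z\|^2\le\frac\lambda2\|\dot S\|^2+\lambda y\,{\rm Im\,Tr}\,S^\dagger\dot S+n\,[g(y)-\lambda y].
\tag{19}
$$

To prove this, we bring $S$ to the form $S_0$ at the instant considered and apply Eqs. (8)–(12) to $\dot S=A+iB$. They give

$$
J=\sum_i\frac{4\rho_ib_{ii}}{(1+R_i)^2},\qquad{\rm Im}\,\dot z_{ii}=\frac{2b_{ii}}{1+R_i},\qquad{\rm Im\,Tr}\,S^\dagger\dot S=2\sum_i\gamma_i ,
$$

and $\|B_{ii}\|^2=2(\beta_i^2+\gamma_i^2)$. The blocks $A_{ij}$, and the blocks $B_{ij}$ with $i\ne j$, enter Eq. (19) only through the two norms. Since

$$
\lambda-4\nu=\frac{4y^2(5+3y)}{(1+y)^3}>0,
$$

Eq. (12) shows that each of them adds at least as much to the right side as to the left. We may therefore discard them. What remains is a sum over channels. Using $g(y)-\lambda y=8y^2/(1+y)^3$ and dropping the channel index, it suffices to show that

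$$
F\equiv\lambda(\beta^2+\gamma^2+2y\gamma)+\frac{8y^2}{(1+y)^3}-\frac{4\,[(1-\nu)\rho b+\nu b^2]}{(1+R)^2}\ge0,
\tag{20}
$$

where $b=\beta+\rho\gamma$. The Schwarz inequality gives $\beta^2+(\gamma+y)^2\ge(b+\rho y)^2/(1+R)$, or equivalently

$$
\beta^2+\gamma^2+2y\gamma\ge\frac{b^2+2y\rho b-y^2}{1+R}.
$$

Substituting this in Eq. (20) and clearing denominators, we obtain

$$
\tfrac14(1+y)^3(1+R)^2F\ge c_2b^2-2y\rho\,c_1b+y^2c_0,
\tag{21}
$$

with

$$
c_2=(1-y)R+y^2(5+3y),\quad c_1=1+5y+2y^2-(1-y)R,\quad c_0=(1+R)(1+y+2R).
$$

Here $c_2>0$, and the discriminant factorizes, as one checks by expanding both sides:

$$
c_0c_2-Rc_1^2=(1+y)\,(R-y)^2\,[(1-y)R+5+3y]\ge0 .
\tag{22}
$$

The quadratic in Eq. (21) is thus nonnegative, which proves Eq. (19). The inequality is strict unless $R_i=y$ for all $i$.

We now average Eq. (19) over the cycle. The term ${\rm Im\,Tr}\,S^\dagger\dot S$ averages to zero. Eq. (5) gives $\langle J\rangle\le\langle\|\dot z\|^2\rangle$, so the average of the left side is at least $\langle J\rangle$. Hence

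$$
\langle J\rangle\le n\,[g(y)+\lambda(x-y)] .
$$

For $x\le1/3$ we choose $y=x$ and get $\langle J\rangle\le ng(x)$. For $x>1/3$ we choose $y=1/3$. Then $\nu=0$ and Eq. (5) is not needed, so the averaged inequality holds for cycles of any period. We apply it to the given cycle slowed down by the factor $\sqrt{3x}$, which has $\langle\|\dot S\|^2\rangle=2n/3$. This yields $\langle J\rangle/\sqrt{3x}\le ng(1/3)=3n/4$. Running the cycle backwards bounds $-\langle J\rangle$ in the same way. Restoring $\omega$, we have

$$
|I_p^{NS}|\le\frac{n\omega}\pi\times
\begin{cases}4x/(1+x)^2,&x\le1/3,\\[2pt] \tfrac34\sqrt{3x},&x\ge1/3 .\end{cases}
\tag{23}
$$

Both Eq. (18) and Eq. (23) are attained. Take in every channel the "snowplow" cycle [13]

$$
S(t)=\begin{pmatrix}\rho\,e^{i\Omega t}&\tau\\ \tau&-\rho\,e^{-i\Omega t}\end{pmatrix},\qquad\Omega\ge\omega,
\tag{24}
$$

with constant $R=\rho^2=1-\tau^2$. From Eqs. (1), (4) and (7),

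$$
x=\frac{R\,\Omega^2}{\omega^2},\qquad I_p^N=\frac{n\Omega}\pi R,\qquad I_p^{NS}=\frac{n\Omega}\pi\frac{4R}{(1+R)^2}.
\tag{25}
$$

The choice $\Omega=\omega$, $R=x$ saturates Eq. (23) for $x\le1/3$ and Eq. (18) for $x\le1$. For larger $x$, Eq. (23) is saturated by $R=1/3$, $\Omega=\omega\sqrt{3x}$, and Eq. (18) by $R=1$, $\Omega=\omega\sqrt x$ [14]. We arrive at our main result, valid for every $n$:

$$
\boxed{\ \eta(x)\equiv\frac{\max I_p^{NS}}{\max I_p^N}=
\begin{cases}4/(1+x)^2,&0<x\le1/3,\\[2pt]3\sqrt3/(4\sqrt x),&1/3\le x\le1,\\[2pt]3\sqrt3/4,&x\ge1 .\end{cases}\ }
\tag{26}
$$

We note four consequences. (1) The factor four is approached only as $x\to0$. Neither channel mixing nor the shape of the cycle can restore it at finite strength. (2) For $x\le1/3$ one cycle is optimal for both devices. In this range $\eta$ is also the ratio measured when the lead of that pump is made superconducting. (3) The enhancement falls below two at $x=27/64$, so the trend seen numerically for a double barrier [3] is shared by the best possible pumps. It never disappears, however, since $\eta\ge3\sqrt3/4\approx1.30$. (4) By Eq. (22), every optimal hybrid pump keeps all its transmission eigenvalues equal to $\max(1-x,2/3)$ throughout the cycle. At strong drive the optimal cycle (24) transfers $3/2$ electrons per channel and turn. The cycle with $R=1$ transfers two electrons with or without the superconductor, as do the quantized pumps of Refs. [4,5], but it carries less current at the same $W$.

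The optimal hybrid pump needs only one barrier more than the model of Ref. [3]. In a single-channel wire with coordinate $\xi$ and Fermi wave number $k$, place delta barriers at $k\xi=0,\pi/4,\pi/2$. Let their strengths be $kf_1,kf_2,kf_3$, with

$$
f_{1,3}=\frac{\tau\mp\rho\sin\Omega t}{1+\rho\cos\Omega t}-1,\qquad f_2=\frac{2(1+\rho\cos\Omega t)}\tau-2 ,
\tag{27}
$$

where the upper sign belongs to $f_1$. These functions are smooth and periodic for all $R<1$. Acting on the coefficients of $\cos k\xi$ and $\sin k\xi$, the three barriers have the transfer matrix

$$
\begin{pmatrix}1&-f_3\\0&1\end{pmatrix}\begin{pmatrix}1-f_2/2&-f_2/2\\f_2/2&1+f_2/2\end{pmatrix}\begin{pmatrix}1&0\\f_1&1\end{pmatrix}=\frac{1-\rho\,(\sigma_z\cos\Omega t+\sigma_x\sin\Omega t)}\tau .
$$

It maps $e^{ik\xi}+\rho e^{i\Omega t}e^{-ik\xi}$ on the left to $\tau e^{ik\xi}$ on the right. The scattering matrix is therefore exactly Eq. (24), and $n$ such wires in parallel realize the $n$-channel optimum.

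Finally, we show that time-reversal symmetry is essential. The normal bound (18) did not use it, but the hybrid bound fails without it as soon as $n=2$. Take two independent scatterers $j=a,b$, with

$$
S_j=\begin{pmatrix}\rho_j&\tau_je^{i\theta_j/2}\\ \tau_je^{i\theta_j/2}&-\rho_je^{i\theta_j}\end{pmatrix},\qquad\theta_a=\theta,\quad\theta_b=0 .
$$

In front of the superconductor, add a static nonreciprocal element that rotates the two outgoing channels by $i\sigma_y$ and leaves the incoming ones unchanged. This multiplies $S_{21}$ and $S_{22}$ from the left by $i\sigma_y$. An electron that has crossed one barrier now returns as a hole to the other, so the two barriers form a resonator. With $d=1-\rho_a\rho_be^{i\theta}$, Eq. (2) gives

$$
S_{ee}={\rm diag}\left(\frac{\rho_a-\rho_be^{i\theta}}d,\ \frac{\rho_b-\rho_ae^{-i\theta}}{d^*}\right).
\tag{28}
$$

The nonzero entries of $S_{he}$ are $i\tau_a\tau_be^{i\theta/2}/d$ and its complex conjugate, and their contributions to Eq. (1) cancel. We choose

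$$
\tau_a^2=\epsilon\,{\rm Re}\,\zeta,\qquad\tau_b^2=\epsilon,\qquad\theta=\frac\epsilon2\,{\rm Im}\,\zeta,\qquad\zeta=\frac{2+e^{i\Omega t}}{2-e^{i\Omega t}} .
$$

Here ${\rm Re}\,\zeta\ge1/3$, and $\det S$ does not wind. As $\epsilon\to0$, the entries of Eq. (28) tend to $(1-\zeta)/(1+\zeta^*)$ and $(\zeta-1)/(\zeta+1)=e^{i\Omega t}/2$, uniformly together with their time derivatives. Both have modulus $1/2$. Both wind once, because $1+\zeta$ stays in the right half plane. Hence $I_p^{NS}/\Omega\to1/2\pi$, which is one electron per cycle, while $\|\dot S\|^2=O(\epsilon\,\Omega^2)$. At fixed $x$ the ratio $\Omega/\omega$ grows as $\epsilon^{-1/2}$, and so does $I_p^{NS}/\omega$. The enhancement is thus unbounded at every pumping strength. The adiabatic limit must be taken first, since the resonance narrows as $\epsilon\to0$.

In summary, we have obtained the largest current that a time-reversal symmetric adiabatic pump can drive into a superconductor at zero temperature, for any number of channels and any pumping strength. Relative to the best normal pump, the gain falls from $4$ to $3\sqrt3/4$ according to Eq. (26), and three delta barriers per channel suffice to reach it. For a given conductor under weak pumping the gain is $4T/(2-T)^{5/2}$. When time-reversal symmetry is broken, two channels are enough to make it arbitrarily large.

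---

[1] P. W. Brouwer, Phys. Rev. B **58**, R10135 (1998); F. Zhou, B. Spivak, and B. Altshuler, Phys. Rev. Lett. **82**, 608 (1999).

[2] C. W. J. Beenakker, Phys. Rev. B **46**, 12841 (1992); Rev. Mod. Phys. **69**, 731 (1997).

[3] J. Wang, Y. Wei, B. Wang, and H. Guo, Appl. Phys. Lett. **79**, 3977 (2001).

[4] M. Blaauboer, Phys. Rev. B **65**, 235318 (2002).

[5] J. Wang and B. Wang, Phys. Rev. B **65**, 153311 (2002).

[6] F. Taddei, M. Governale, and R. Fazio, Phys. Rev. B **70**, 052510 (2004).

[7] J. Splettstoesser, M. Governale, J. König, F. Taddei, and R. Fazio, Phys. Rev. B **75**, 235302 (2007).

[8] J. E. Avron, A. Elgart, G. M. Graf, and L. Sadun, Phys. Rev. Lett. **87**, 236601 (2001).

[9] B. Wang and J. Wang, Phys. Rev. B **66**, 201305(R) (2002).

[10] Unequal leads are included by adding static, totally reflected channels to the narrower one. All upper bounds then hold with $n$ the larger channel number, and Eq. (17) is unchanged. Attainment of Eqs. (18) and (23) is claimed only for equal leads.

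[11] M. Moskalets and M. Büttiker, Phys. Rev. B **66**, 035306 (2002).

[12] This is the step used in Hurwitz's proof of the isoperimetric inequality. For geometric optimization of driving contours in specific models, see M. Hasegawa and T. Kato, arXiv:1901.01669, and P. Terrén Alonso, P. Abiuso, M. Perarnau-Llobet, and L. Arrachea, PRX Quantum **3**, 010326 (2022).

[13] This is the scattering matrix of a uniformly translated barrier. For its use as a normal pump, see J. E. Avron, A. Elgart, G. M. Graf, and L. Sadun, J. Stat. Phys. **116**, 425 (2004).

[14] If the drive must satisfy $S(t+2\pi/\omega)=S(t)$, Eq. (23) still holds. It is then attained for all $x\le1/3$ and at $x=l^2/3$ for every positive integer $l$.
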